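# The critical density of activated random walk to all orders in 1/d

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In activated random walk (ARW) on $\mathbb Z^d$, active particles perform simple random walks at rate 1. A particle that is alone on its site falls asleep at rate $\lambda$, and it wakes when another particle arrives. There is a critical density $\rho_c=\rho_c(\mathbb Z^d,\lambda)$: ergodic active configurations of smaller density fixate, and those of larger density stay active [RSZ]. Write
$$p=\frac{\lambda}{1+\lambda},\qquad q=1-p,\qquad s=\frac1{2d},$$
and let $G$ be the Green function of simple random walk.

**Previous results.** The bound $\rho_c\ge p$ is due to Rolla and Sidoravicius [RS] for $d=1$, and to Stauffer and Taggi [ST] for all $d$. The best result I know of for large $d$ is that of Junge, Kaufman and Meisel [JKM]:
$$p+pqs(1-pqs)\le\rho_c\le p+pq\,(G(0,0)-1),\qquad\text{hence}\qquad \rho_c=p+pqs+O(s^2).$$
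These two bounds have $s^2$-coefficients $-p^2q^2$ and $3pq$, so they do not determine even the sign of the next term. For fixed $d\ge3$, Kaufman and Meisel [KM] proved
$$\rho_c\sim G(0,0)\,\lambda\quad(\lambda\to0),\qquad 1-\rho_c\sim \frac1{G(0,0)\,\lambda}\quad(\lambda\to\infty).\tag{1}$$

Let $\rho_N$ be the mean stationary density of the driven-dissipative chain on $\Lambda_N=\{-N,\dots,N\}^d$. This chain repeatedly adds an active particle and stabilizes, killing particles that leave $\Lambda_N$. The *density conjecture* (see [LS]) says that $\rho_N\to\rho_c$. It is proved for $d=1$ [HJJ, F] and is, to my knowledge, open for $d\ge2$.

**New result.**

**Theorem 1.** *There are polynomials $b_1,b_2,\ldots$ with integer coefficients, and constants $C_k$, such that for all $k\ge1$, $d\ge5$ and $\lambda\in(0,\infty)$,*
$$\Big|\rho_c-p-pq\sum_{j=1}^{k-1}b_j(q)s^j\Big|\le C_k\,pq\,s^k .$$
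*The same bound holds with $\rho_c$ replaced by any limit point of $(\rho_N)$. The first terms are*
$$\boxed{\ \rho_c=p+pq\left[\frac1{2d}+\frac{2+q^2}{(2d)^2}+\frac{7+q-q^2+5q^3}{(2d)^3}+O(d^{-4})\right].\ }$$

So the expansion exists to all orders, uniformly in the sleep rate, and neither bound of [JKM] is sharp at second order. The density conjecture holds up to an error smaller than every power of $1/d$. The proof gives a finite algorithm for each $b_j$, and it also expands every local probability of the stationary state (Proposition 7). I do not claim that the series converges, or that the density conjecture holds exactly.

**Method.** Weak stabilization, and the counting of chances to fall asleep, come from [ST, T, R, JKM]. Two ingredients are new.

- A first-moment bound on an entire avalanche forces its late generations to miss any given site, up to any prescribed power of $s$ (Lemma 5).
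- A recursion expresses local probabilities through those of a system with more frozen sites, and gains a factor $s$ at each step (Section 4).

Grouping terms by the number of coordinate axes they use is classical in $1/d$ expansions; see [HS].

## 2. Stabilization

### 2.1 Arrows and coins

We use the site-wise representation of ARW [R, §2]. For $j\ge1$, the *arrow* $Y_x(j)$ is the destination of the $j$th jump instruction at $x$. For $j\ge0$, the *coin* $\xi_x(j)$ equals 1 if a sleep instruction lies after the first $j$ jump instructions and before the next one. Otherwise it equals 0. These variables are independent, the arrows are uniform neighbours, and the coins are Bernoulli($p$).

Fix a finite $V\subset\mathbb Z^d$ and a configuration $\sigma\in\mathbb N^V$ of active particles. Particles leaving $V$ are killed. After $m(y)$ jumps from each $y\in V$, the number of particles at $x$ is
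$$h_{\sigma,m}(x)=\sigma(x)-m(x)+\sum_{y\in V}\#\{j\le m(y):Y_y(j)=x\}.$$
For a *frozen* set $F\subset V$, put $\xi^F_x\equiv1$ if $x\in F$, and $\xi^F_x=\xi_x$ otherwise. Call $m\in\mathbb N^V$ *$F$-stabilizing* if
$$h_{\sigma,m}(x)\le \xi^F_x(m(x))\quad\text{for all }x\in V.$$
A further jump from $x$ is *$F$-legal* if this inequality fails at $x$.

A legal sequence of jumps started from $m=0$ never exceeds a stabilizing $m'$. Indeed, if $m\le m'$ and $m(x)=m'(x)$, then $h_{\sigma,m}(x)\le h_{\sigma,m'}(x)\le\xi_x^F(m(x))$. Marching all particles out of $V$ along the arrows gives a stabilizing $m'$ of finite mean. Hence every maximal legal sequence ends at the least $F$-stabilizing function, denoted $m^F_\sigma$. Let $\eta^F_\sigma\in\{0,1\}^V$ be the resulting configuration. We omit $\sigma$ when it is clear, and omit $F$ when it is empty.

For $F=\varnothing$ this is ordinary ARW stabilization, since a lone particle stays put exactly when a sleep instruction precedes the next jump instruction. For general $F$ it is weak stabilization with respect to $F$.

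A site is *visited* if it ever holds a particle. For $x\in F$, we have $\eta^F(x)=1$ exactly when the $F$-stabilization visits $x$.

Write $V_n\to\mathbb Z^d$ if every finite set is eventually contained in $V_n$. We use three known facts. In the first two, $\sigma$ is i.i.d. Poisson($\rho$) and we stabilize in $V_n\to\mathbb Z^d$.

- **(A)** If $\rho>\rho_c$, each fixed site is visited with probability tending to 1. See [RS, RSZ], or [JKM, §3].
- **(B)** If $\rho<\rho_c$, then $\mathbb P(\eta_\sigma(0)=1)\to\rho$. This is conservation of mass [AG], in the form stated in [JKM, §3].
- **(C)** If $\sigma\equiv1$ on $V$, then $\eta_\sigma$ has the stationary law of the driven-dissipative chain on $V$ [LL].

### 2.2 Two estimates

Let $P$ be the random walk kernel, and let $G_V\le G$ be the Green function of the walk killed outside $V$. Functions act on kernels as row vectors. The next argument appears, in different forms, in [T, JKM, LL, F].

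**Lemma 2.** *Let $\sigma,\tau\in\mathbb N^V$ and $F\subset V$.*

*(a) $\mathbb E[m^F_{\sigma+\tau}-m^F_\sigma]\le\tau G_V$, with equality if $\sigma\ge1$ on $V$.*

*(b) $\mathbb E|\eta^F_{\sigma+\tau}|\ge\mathbb E|\eta^F_\sigma|$, where $|\cdot|$ counts particles.*

*Proof.* March the particles of $\tau$ out of $V$ along the arrows, one at a time. Let $\ell(y)$ count the jumps from $y$. Then $\mathbb E\ell=\tau G_V$, and the remaining configuration is $\sigma$. The arrows and coins shifted by $\ell$ have their original law.

Let $m'$ be the least $F$-stabilizing function for $\sigma$ in the shifted stacks. Then $\ell+m'$ is $F$-stabilizing for $\sigma+\tau$, so $m^F_{\sigma+\tau}\le\ell+m'$. This gives the inequality in (a). It also gives (b), because the number of particles left in $V$ is nonincreasing in $m$.

If $\sigma\ge1$, every marching jump leaves a site holding at least two particles, so it is legal. In that case $m^F_{\sigma+\tau}=\ell+m'$. ∎

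**Lemma 3.** *For each $k\ge1$ we have $\sum_{t\ge2k}P^t(x,y)=O(s^k)$, uniformly in $x,y$ and $d\ge5$. Moreover,*
$$G(0,0)=1+s+3s^2+12s^3+O(s^4).$$

*Proof.* Let $\varphi=d^{-1}\sum_{i=1}^d\cos U_i$, where the $U_i$ are independent and uniform on $[-\pi,\pi]$. By Fourier inversion and Cauchy–Schwarz,
$$\sum_{t\ge 2k}P^t(x,y)\le \mathbb E\frac{\varphi^{2k}}{1-|\varphi|}\le P^{4k}(0,0)^{1/2}\,\big(2\,\mathbb E(1-\varphi)^{-2}\big)^{1/2}.$$
The steps of a closed walk can be matched in opposite pairs, so $P^{4k}(0,0)\le(4k-1)!!\,s^{2k}$. Also, $\varphi$ is the average of its five-dimensional versions over all five-element sets of coordinates. By Jensen's inequality, $\mathbb E(1-\varphi)^{-2}$ is at most its value for $d=5$, which is finite.

Finally, $P^2(0,0)=s$, $P^4(0,0)=3s^2-3s^3$ and $P^6(0,0)=15s^3+O(s^4)$. ∎

### 2.3 Saturating sequences

Let $V_n\to\mathbb Z^d$, and let $\sigma_n$ be random active configurations independent of the stacks. Call $(V_n,\sigma_n)$ *saturating* if each fixed site is visited by the ordinary stabilization with probability tending to 1. Examples are any $\sigma_n\ge1$ and, by (A), supercritical Poisson configurations. Lattice symmetries map saturating sequences to saturating sequences.

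**Lemma 4** (as in [JKM]). *Along a saturating sequence, $\mathbb P(\eta^F\equiv1\text{ on }F)\to1$ for every finite $F$.*

*Proof.* The $F$-stabilization is independent of the coins on $F$. Given it, with probability $p^{|F|}$ we have $\xi_y(m^F(y))=1$ for all $y\in F$, and then $m^\varnothing=m^F$. So for $x\in F$, the probability that ordinary stabilization does not visit $x$ is at least $p^{|F|}\,\mathbb P(\eta^F(x)=0)$. ∎

**Convention.** From now on $d\ge5$, and we work along a saturating sequence, usually suppressing $n$. The notation $a_n=b+O(s^k)$ means
$$\limsup_{n\to\infty}|a_n-b|\le Cs^k,$$
where $C$ does not depend on $d$, on $p$, or on the saturating sequence. The notation $o(1)$ refers to $n\to\infty$ with everything else fixed.

## 3. Avalanches

We divide the particles into *resting* particles, at most one per site, and *tokens*. Initially all particles are tokens. To *process* a token at $x$ under rule $F$:

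1. If a particle is resting at $x$, make it jump.
2. Read the current coin $\xi^F_x(m(x))$. If it is 1, the token comes to rest. If it is 0, the token jumps.

Each particle that jumps and stays in $V$ becomes a token of the next generation. Tokens are processed in order of creation, starting from a fixed ordering of generation 0.

All these jumps are $F$-legal. When no tokens remain, $m$ is $F$-stabilizing. No coin or arrow is read twice, so each one read is independent of the past. Each processing produces at most two jumps.

We use three kinds of avalanche. For each, let $u(y)$ be the expected number of jumps from $y$ during the avalanche.

**Release.** Let $F,K$ be disjoint. First stabilize under rule $F\cup K$, which reads no coins on $F\cup K$. Then turn the resting particles on $K$ into tokens of generation 0, and continue under rule $F$. The result is $\eta^F$.

If $m$ is $(F\cup K)$-stabilizing for $\sigma+1_K$, then $h_{\sigma,m}\le0$ on $K$, so $m$ is $F$-stabilizing for $\sigma$. Hence $m^F_\sigma\le m^{F\cup K}_{\sigma+1_K}$, and Lemma 2 gives $u\le 1_KG$.

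The other two avalanches start from $\eta^{\{0\}}$. They are performed only on the event $\eta^{\{0\}}(0)=1$, which has probability $1-o(1)$.

**Addition.** Add a token of generation 0 at the origin, and continue under rule $\{0\}$. By Lemma 2, $u\le\delta_0G$.

**Waves.** In a wave, one particle jumps from the origin. It counts as generation 0, and it is supplied from outside if the origin is empty. Tokens away from the origin are then processed as usual until none remain. Tokens reaching the origin, called *returns*, are left there. We perform waves in succession, and let $R_j$ be the number of returns in wave $j$.

The initial stabilization followed by the first $j$ waves is a $\{0\}$-legal sequence for $\sigma+j\delta_0$. So Lemma 2 gives $u\le j\delta_0G$ for wave $j$.

In each case $u\le\tau G$, where $\tau$ is respectively $1_K$, $\delta_0$ or $j\delta_0$.

**Lemma 5 (late generations).** *In each of these avalanches, the expected number of tokens of generation at least $2k$ at any given site is at most $c_k|\tau|s^k$. The constant $c_k$ depends only on $k$.*

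*Proof.* Let $Z_t(y)$ be the expected number of generation-$t$ tokens at $y$. Let $u_t(y)$ be the expected number of jumps they produce. Then
$$u=\sum_{t\ge0}u_t,\qquad u_t\le2Z_t,\qquad Z_{t+1}\le u_tP.$$
Thus $Z_{t+L}\le2^{L-1}u_tP^L$ for $L\ge1$. Summing over $t\ge0$,
$$\sum_{t\ge L}Z_t\le2^{L-1}uP^L\le2^{L-1}\tau GP^L=2^{L-1}\,\tau\sum_{t\ge L}P^t .$$
Take $L=2k$ and apply Lemma 3. ∎

Next we express the density at the origin in terms of waves. Put
$$H_j=1+\sum_{i=1}^j(R_i-1),\qquad T=\min\{j:H_j=0\},\qquad \mathrm{Ch}=\#\{0\le j<T:H_j=1\}.$$
If $\eta^{\{0\}}(0)=0$, set $T=\mathrm{Ch}=0$. Otherwise, for $j\le T$, the origin holds $H_j$ particles after $j$ waves. The first $T$ waves complete the $\{0\}$-stabilization of $\sigma+\delta_0$, so
$$T=m^{\{0\}}_{\sigma+\delta_0}(0)-m^{\{0\}}_\sigma(0).\tag{2}$$

Waves do not read the coins at the origin. For $j<T$, the jump that starts wave $j+1$ is $\varnothing$-legal unless $H_j=1$ and the current coin at the origin is 1. In that case ordinary stabilization ends with the origin occupied. This gives the known identity $\mathbb P(\eta(0)=1)=\mathbb E[1-q^{\mathrm{Ch}}]$ (see [R, JKM]). Equivalently,
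$$\mathbb P(\eta(0)=1)=p+pq\,\mathbb Eg+o(1),\qquad g:=\sum_{i=0}^{\mathrm{Ch}-2}q^i\le(T-1)_+ .\tag{3}$$

**Lemma 6.** *For every $k\ge1$, $\mathbb E[T;\,T>k]=O(s^k)$.*

*Proof.* By (2), $T$ is the number of tokens at the origin in the addition avalanche. Thus $T\le1+B+B'$, where $B$ counts those of generations $1,\dots,2k-1$ and $B'$ counts the later ones. Lemma 5 gives $\mathbb EB'=O(s^k)$.

Generations $1,\dots,2k-1$ are created by fewer than $4^k$ jumps. Each jump has conditional probability at most $s$ of landing at the origin. So $\mathbb P(B\ge k)\le\binom{4^k}{k}s^k$. Now use
$$T\,1_{\{T>k\}}\le(k+1)(T-k)_+\le(k+1)\big(4^k1_{\{B\ge k\}}+B'\big).\qquad∎$$

## 4. Expansion of local probabilities

Regard $\mathbb Z^{d_0}$ as the subset of $\mathbb Z^d$ spanned by the first $d_0$ axes. Consider the following statement.

> **$(\mathrm E_k)$** For every $d_0\ge0$, all disjoint finite $F,K\subset\mathbb Z^{d_0}$ and every $\beta\in\{0,1\}^K$, there is a polynomial $Q\in\mathbb Z[p,s]$ such that
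> $$\mathbb P(\eta^F=\beta\text{ on }K)=Q+O(s^k)$$
> for all $d\ge\max(5,d_0)$, all $p$ and all saturating sequences. The constant may depend on $k,d_0,F,K$.

The class of saturating sequences is invariant under symmetries of $\mathbb Z^d$. So the same $Q$ and the same constant also serve for every image of $(F,K,\beta)$ under such a symmetry.

**Proposition 7.** *$(\mathrm E_k)$ holds for every $k\ge0$. For $k=2$, one may take $Q$ to be the probability of $\beta$ under the product Bernoulli measure of parameter*
$$\theta:=p+pqs .$$

### 4.1 Histories

A *truncated run* starts from $\eta^A$, on the event that $\eta^A\equiv1$ on $A$. It is one of the following.

- A release with $A=F\cup K\subset\mathbb Z^{d_0}$, in which only generations below a fixed $L$ are processed.
- A fixed number of waves, with $A=\{0\}$ and $d_0=0$. In wave $j$, only generations below a fixed $L_j$ are processed, and tokens of generation $L_j$ are discarded.

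The number of steps in a run is bounded independently of $d$. For large $n$, the run cannot leave $V_n$.

The *history* $\gamma$ of a run records, for each token processed, whether it found a resting particle, the coin it read, and the destinations of the jumps. Let $B_\gamma$ be the set of sites outside $A$ at which tokens are processed. A given history occurs exactly when $\eta^A$ has a prescribed pattern $\beta_\gamma$ on $B_\gamma$, and the newly read coins and arrows have prescribed values. By Lemma 4,
$$\mathbb P(\gamma)=p^{a}q^{b}s^{J}\;\mathbb P(\eta^A=\beta_\gamma\text{ on }B_\gamma)+o(1).$$
Here $J$ counts the jumps, and $a,b$ count the unfrozen coins equal to 1 and to 0.

Call a jump *fresh* if it is along an axis $i>d_0$ that no earlier jump of the run has used. Call it *stale* otherwise. Let $r=r(\gamma)$ and $c(\gamma)$ be the numbers of fresh and stale jumps. A fresh jump lands outside $\mathbb Z^{d_0}$, at a site not previously reached by the run. In particular, **every jump into $A$ is stale**.

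Signed permutations of the coordinates $i>d_0$ act on histories. Each orbit contains exactly one *canonical* history, whose fresh jumps are $+e_{d_0+1},+e_{d_0+2},\dots$ in that order. The canonical histories in all dimensions together form one finite list.

In dimension $d$, the orbit of a canonical $\gamma$ has $\prod_{l=0}^{r-1}(2d-2d_0-2l)$ elements. This is also correct when $d_0\le d<d_0+r$, since then the history cannot occur and the product is zero. Multiplying the orbit size by $p^aq^bs^J$ gives
$$w_\gamma:=p^aq^bs^{c(\gamma)}\prod_{l=0}^{r-1}\big(1-2(d_0+l)s\big)\in\mathbb Z[p,s],\qquad 0\le w_\gamma\le s^{c(\gamma)} .$$
It follows that
$$\mathbb P(\text{the run has at least $c$ stale jumps})=O(s^c).\tag{4}$$

Suppose $(\mathrm E_k)$ holds, and let $Q_\gamma$ be its polynomial for $(A,B_\gamma,\beta_\gamma)$. The same polynomial and constant apply throughout the orbit. Therefore
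$$\mathbb P(\text{the history lies in the orbit of }\gamma)=w_\gamma Q_\gamma+O\big(s^{k+c(\gamma)}\big).\tag{5}$$

### 4.2 Proof of Proposition 7

$(\mathrm E_0)$ holds with $Q=0$. Assume $(\mathrm E_k)$. Consider the release of $K$, truncated at $L=2(k+1)$.

Let $\alpha\in\{0,1\}^K$ list the coins read by the generation-0 tokens. They are i.i.d. Bernoulli($p$), independent of $\eta^{F\cup K}$. Let $\omega\in\{0,1\}^K$ list the last coin read at each site of $K$ during the truncated run.

We have $\eta^F=\omega$ on $K$ unless a token of generation at least $L$ appears in $K$. By Lemma 5, this has probability $O(s^{k+1})$. Moreover, $\omega\ne\alpha$ requires a jump into $K$, and hence $c(\gamma)\ge1$. So (5) gives
$$\mathbb P(\eta^F=\beta\text{ on }K)=p^{|\beta|}q^{|K|-|\beta|}+\sum_{\gamma\text{ canonical}}w_\gamma Q_\gamma\big(1_{\{\omega(\gamma)=\beta\}}-1_{\{\alpha(\gamma)=\beta\}}\big)+O(s^{k+1}).$$
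This proves $(\mathrm E_{k+1})$. The case $k=0$ also shows that the law on $K$ is product Bernoulli($p$) up to $O(s)$.

It remains to find the law of $\omega$ up to $O(s^2)$. By (4), we may ignore runs with two or more stale jumps. A token reached by $t$ fresh jumps is at distance $t$ from $\mathbb Z^{d_0}$. So if the only stale jump lands in $K$, there are two cases.

*Case 1: the generation-0 token at $x\in K$ jumps to a neighbour $y\in K$.* This event is independent of $\alpha(y)$. Its effect is to replace $\alpha(y)$ by an independent Bernoulli($p$) coin, which does not change the law.

*Case 2: the generation-0 token at $x\in K$ makes a fresh jump to $x'$, and a particle emitted by $x'$ jumps back to $x$.* This requires $\alpha(x)=0$. The site $x'$ is occupied with probability $p+O(s)$, so it emits $p+q+O(s)=1+O(s)$ particles on average. Each jumps to $x$ with probability $s$, and the new coin at $x$ is 1 with probability $p$.

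So, up to $O(s^2)$, the law of $\omega$ is obtained from that of $\alpha$ by turning each 0 into a 1 independently with probability $ps$. The result is product Bernoulli($p+pqs$). ∎

## 5. Existence of the expansion

**Proposition 8.** *There are $b_1,b_2,\ldots\in\mathbb Z[q]$ such that, for every $k\ge1$ and along every saturating sequence,*
$$\mathbb Eg=\sum_{j=1}^{k-1}b_j(q)s^j+O(s^k).$$

*Proof.* By Lemma 6, we may replace $g$ by $g1_{\{T\le k\}}$. This is a function of $(R_1,\dots,R_k)$, bounded by $k$, whose values are integer polynomials in $q$.

Put $L_{k+1}=0$ and $L_j=2(L_{j+1}+k)$ for $j=k,\dots,1$. Call a token of wave $j$ *late* if its generation is at least $L_j$. Let $\mathcal B$ be the event that, for some $j\le k$, a late token of wave $j$ appears within graph distance $L_{j+1}$ of the origin. By Lemma 5,
$$\mathbb P(\mathcal B)\le\sum_{j=1}^k(2d+1)^{L_{j+1}}\,O\big(s^{L_{j+1}+k}\big)=O(s^k).$$

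The non-late tokens of all waves after the $j$th lie within distance $L_{j+1}$ of the origin. So outside $\mathcal B$, late tokens never return, and they alter no site at which a non-late token is subsequently processed.

Couple the true waves with the truncated run that has cutoffs $L_1,\dots,L_k$. To do so, give the truncated run the coins and arrows read by the non-late tokens, switching to independent ones if $\mathcal B$ occurs. Outside $\mathcal B$, the two processes have the same $(R_1,\dots,R_k)$.

Now (5) and Proposition 7 show that $\mathbb Eg$ equals a fixed element of $\mathbb Z[q,s]$ up to $O(s^k)$. Saturating sequences exist for every $d$ and $p$. So uniqueness of asymptotic expansions shows that the coefficient of $s^j$ is the same for all $k>j$. The constant term vanishes because $g1_{\{T\le1\}}=0$. ∎

**Proof of Theorem 1, apart from the values of $b_1,b_2,b_3$.** Let $C_k$ be the constant in Proposition 8, and put
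$$f=p+pq\sum_{j=1}^{k-1}b_j(q)s^j,\qquad\varepsilon=C_k\,pq\,s^k.$$
By (3), $\limsup_n|\mathbb P(\eta(0)=1)-f|\le\varepsilon$ along every saturating sequence.

Let $\sigma$ be i.i.d., and suppose it is either supercritical Poisson or everywhere at least 1. For any points $x_N\in\Lambda_{N-\lfloor\sqrt N\rfloor}$, the sequence $(\Lambda_N-x_N,\sigma)$ is saturating. Choose $x_N$ to maximize $|\mathbb P(\eta_\sigma(x)=1)-f|$ over this smaller box, where we stabilize in $\Lambda_N$. The smaller box contains a fraction $1-o(1)$ of the sites, so
$$\limsup_{N\to\infty}\left|\frac{\mathbb E|\eta_\sigma|}{|\Lambda_N|}-f\right|\le\varepsilon.\tag{6}$$

*Stationary density.* Take $\sigma\equiv1$ in (6) and use (C).

*Lower bound.* Let $\sigma$ be Poisson($\rho$) with $\rho>\rho_c$. Since $\mathbb E|\eta_\sigma|\le\rho|\Lambda_N|$, (6) gives $\rho\ge f-\varepsilon$. Thus $\rho_c\ge f-\varepsilon$.

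*Upper bound.* Let $\sigma$ be Poisson($\rho$) with $\rho<\rho_c$. Applying (B) to translated boxes in the same way gives $\mathbb E|\eta_\sigma|/|\Lambda_N|\to\rho$. By Lemma 2(b), $\mathbb E|\eta_\sigma|\le\mathbb E|\eta_{\sigma+1}|$. Applying (6) to $\sigma+1$ gives $\rho\le f+\varepsilon$. Thus $\rho_c\le f+\varepsilon$. ∎

## 6. The first three coefficients

The coefficients do not depend on the saturating sequence, so take $\sigma\equiv1$. By (2) and the equality case of Lemma 2, $\mathbb ET=G_{V_n}(0,0)\to G(0,0)$. Put $\Delta=T-1-g$. Lemma 3 gives
$$\mathbb Eg=s+3s^2+12s^3-\mathbb E\Delta+O(s^4).\tag{7}$$

Since $0\le\Delta\le T$, Lemma 6 lets us restrict $\mathbb E\Delta$ to $T\le4$, with error $O(s^4)$. With the same error, we pass to the truncated run from the proof of Proposition 8, with $k=4$. From now on $R_1,\dots,R_4$ refer to that run, so they are bounded.

The table lists all possibilities with $T\le4$. Its last column is proved below.

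| $(R_1,\dots,R_T)$ | $\mathrm{Ch}$ | $\Delta$ | $\Delta-\binom{R_1}2-pR_1R_2$ | probability, up to $O(s^4)$ |
|---|---|---|---|---|
| $(0)$ | 1 | $0$ | $0$ | not needed |
| $(1,0)$ | 2 | $0$ | $0$ | not needed |
| $(1,1,0)$ | 3 | $p$ | $0$ | not needed |
| $(2,0,0)$ | 2 | $1$ | $0$ | not needed |
| $(1,1,1,0)$ | 4 | $p(2+q)$ | $p(1+q)$ | $s^3$ |
| $(1,2,0,0)$ | 3 | $1+p$ | $q$ | $pqs^3$ |
| $(2,0,1,0)$ | 3 | $1+p$ | $p$ | $pqs^3$ |
| $(2,1,0,0)$ | 2 | $2$ | $1-2p$ | $pqs^3$ |
| $(3,0,0,0)$ | 2 | $2$ | $-1$ | $0$ |

Returns are stale jumps, and $T>4$ requires at least four returns. So (4) and the table give
$$\mathbb E\Delta=\mathbb E\tbinom{R_1}2+p\,\mathbb E[R_1R_2]+p(1+q+2q^2)s^3+O(s^4).\tag{8}$$

### 6.1 Reduction to an independent environment

The two moments in (8), and the five probabilities in the table, involve only histories with at least two returns. These have $c(\gamma)\ge2$. By (5) with $k=2$ and Proposition 7, we may therefore compute them, with error $O(s^4)$, as if the initial resting configuration off the origin were **i.i.d. Bernoulli($\theta$)**. We do so, and call this configuration $\chi$.

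We may also discard histories with four or more stale jumps. In the remaining relevant histories, at most one stale jump is not a return. In a term that already has three stale jumps, we may replace $\theta$ by $p$ and treat every other jump as fresh with probability 1. By the formula for $w_\gamma$, this changes the term by $O(s^4)$.

Consider a wave whose first jump is fresh and lands at $X$. The first processing at $X$ reads a coin $\zeta$ and emits $M=\chi(X)+1-\zeta$ particles. Thus
$$\mathbb EM=1+pqs,\qquad \mathbb P(M=2)=\theta q,\qquad\mathbb E[M\zeta]=\theta p,$$
and $M=2$ forces $\zeta=0$. The number of particles emitted by any other site at its first processing has the same law as $M$. A second processing at $X$ emits $\zeta+q$ particles on average, and emits two with probability $\zeta q$.

Call a return *direct* if it is emitted by the first processing in its wave, and *indirect* otherwise. An indirect return requires an earlier *inward* jump in the same wave, from distance 2 to distance 1 from the origin. An inward jump is stale. If it is the only stale jump other than returns, then the indirect return has the line of descent
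$$0\to X\to X+e\to z\to0,\qquad z\in\{X,e\},\tag{9}$$
where $e$ is a fresh unit step. This is because $X$ and $e$ are the only neighbours of $X+e$ adjacent to the origin. All cutoffs are at least 8, so truncation does not affect these returns.

### 6.2 The probabilities in the table

When there are three returns, all other jumps may be taken fresh. Then every return is direct, and each wave starts at a new site. To leading order, the waves independently have 0, 1 or 2 returns with probabilities $1$, $s$ and $pqs^2$. Three direct returns in one wave are impossible. This proves the last column of the table.

### 6.3 Pairs of returns in the first wave

*Both direct.* The contribution is $\theta qs^2=pqs^2+pq^2s^3$.

*One direct and one indirect.* This requires $M=2$, so $\zeta=0$. Either of the two particles returns directly, and the other starts the route (9). To leading order, $X+e$ emits one particle on average. The site $z$ emits $q$ particles on average if $z=X$, and one if $z=e$. The contribution is $2pq(q+1)s^3$.

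*Both indirect.* There is only one inward jump, so both returns come from the same processing at $z$. The choices $z=X$ and $z=e$ contribute
$$\big(q\,\mathbb E[M\zeta]+pq\,\mathbb EM\big)s^3=(p^2q+pq)s^3+O(s^4).$$

Adding the three cases,
$$\mathbb E\tbinom{R_1}2=pqs^2+pq(4+2q)s^3+O(s^4).\tag{10}$$

### 6.4 Pairs with one return in each of the first two waves

Let $X_1,X_2$ be the first sites of the two waves. Note that
$$\mathbb E[M(\zeta+q)]=p^2+q+O(s)=1-pq+O(s).$$

*Both direct.* Let $D$ count the direct returns of wave 1, and let $\chi'$ be the resting configuration after that wave. The contribution is $s\,\mathbb E[D(\chi'(X_2)+q)]$, where $X_2$ is a uniform neighbour of the origin, independent of wave 1.

We may ignore the case where $X_2$ is the endpoint of an inward jump of wave 1. In that case the inward jump, the jump to $X_2$ and the two returns are four stale jumps. Otherwise, $\chi'(X_2)=\chi(X_2)$ if $X_2\ne X_1$, and $\chi'(X_2)=\zeta$ if $X_2=X_1$. The contribution is therefore
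$$s^2\big[(1-s)(1+pqs)^2+s\,\mathbb E[M(\zeta+q)]\big]+O(s^4)=s^2+pqs^3+O(s^4).$$

*Exactly one indirect.* The two returns and the inward jump are three stale jumps. All other jumps are fresh, so the two waves use disjoint sites off the origin. The direct return contributes a factor $s$. By (9), the indirect return contributes a factor
$$s^2\big(\mathbb E[M(\zeta+q)]+\mathbb EM\big)=(2-pq)s^2+O(s^3).$$
Either wave can be the indirect one, so the total is $2(2-pq)s^3+O(s^4)$.

*Both indirect.* This requires four stale jumps.

Adding the cases,
$$\mathbb E[R_1R_2]=s^2+(4-pq)s^3+O(s^4).\tag{11}$$

### 6.5 Conclusion

Substituting (10) and (11) into (8), and using $p=1-q$,
$$\mathbb E\Delta=p(1+q)s^2+p(5+4q+5q^2)s^3+O(s^4).$$
Then (7) gives
$$b_1=1,\qquad b_2=3-p(1+q)=2+q^2,\qquad b_3=12-p(5+4q+5q^2)=7+q-q^2+5q^3 .$$
This completes the proof of Theorem 1. ∎

**Remark.** Since the error in Theorem 1 is uniform in $\lambda$, the limits (1) give an independent check. At $q=1$ the coefficients are $1,3,12$, which are those of $G(0,0)-1$. At $q=0$ they are $1,2,7$, which are those of the return probability $1-1/G(0,0)$. Both agree with (1).

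## References

[AG] G. Amir and O. Gurel-Gurevich, On fixation of activated random walks, *Electron. Commun. Probab.* 15 (2010).

[F] N. Forien, A new proof of superadditivity and of the density conjecture for Activated Random Walks on the line, arXiv:2502.02579.

[HJJ] C. Hoffman, T. Johnson and M. Junge, The density conjecture for activated random walk, arXiv:2406.01731.

[HS] T. Hara and G. Slade, The self-avoiding-walk and percolation critical points in high dimensions, *Combin. Probab. Comput.* 4 (1995).

[JKM] M. Junge, H. Kaufman and J. Meisel, Mean-field limit for activated random walk on the integer lattice, arXiv:2509.10616.

[KM] H. Kaufman and J. Meisel, Asymptotic behavior of the critical density of activated random walk, arXiv:2512.00720.

[LL] L. Levine and F. Liang, Exact sampling and fast mixing of activated random walk, *Electron. J. Probab.* 29 (2024).

[LS] L. Levine and V. Silvestri, Universality conjectures for activated random walk, *Probab. Surv.* 21 (2024).

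[R] L. T. Rolla, Activated random walks on $\mathbb Z^d$, *Probab. Surv.* 17 (2020).

[RS] L. T. Rolla and V. Sidoravicius, Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\mathbb Z$, *Invent. Math.* 188 (2012).

[RSZ] L. T. Rolla, V. Sidoravicius and O. Zindy, Universality and sharpness in activated random walks, *Ann. Henri Poincaré* 20 (2019).

[ST] A. Stauffer and L. Taggi, Critical density of activated random walks on transitive graphs, *Ann. Probab.* 46 (2018).

[T] L. Taggi, Active phase for activated random walks on $\mathbb Z^d$, $d\ge3$, with density less than one and arbitrary sleeping rate, *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019).
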